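\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

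\title[Siegel domains on hyperk\"ahler manifolds]{Siegel domains on hyperk\"ahler manifolds of all known deformation types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every known deformation type of hyperk\"ahler manifolds contains a manifold with an automorphism of positive entropy that has a Siegel domain. We also give a condition on the N\'eron--Severi lattice of a non-projective manifold of known type which forces every automorphism of positive entropy to have nonempty Fatou set.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{hyperk\"ahler manifold} we mean a simply connected compact K\"ahler manifold $X$ whose holomorphic $2$-forms are the multiples of a symplectic form $\sigma$. We write $2n$ for its dimension and $q$ for the Beauville--Bogomolov--Fujiki form on $H^2(X,\ZZ)$. The deformation types known at present are those of K3 surfaces, Beauville's series $\Kn$ and $\Kum_n$ with $n\geq 2$ \cite{Be}, and O'Grady's manifolds OG6 and OG10 (see \cite{PR}).

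A bimeromorphic self-map $f\in\Bir(X)$ acts on $H^2(X,\ZZ)$ by an isometry. Its spectral radius $\lambda(f)$ is the \emph{dynamical degree} of $f$, and we define $\delta(f)$ by $f^*\sigma=\delta(f)\sigma$. An automorphism has topological entropy $n\log\lambda(f)$ \cite{Og2}. Its \emph{Fatou set} is the largest open set on which its iterates form a normal family.

\begin{defn}
A \emph{Siegel domain} of $f\in\Aut(X)$ is an invariant open set on which $f$ is holomorphically conjugate to a unitary map of infinite order acting on a ball in $\CC^{2n}$.

We say that $f$ \emph{rotates about} a submanifold $P\cong\PP^n$ of $X$ if $\delta=\delta(f)$ is not a root of unity and each point of $P$ is the origin of local coordinates $(z,w)\in\CC^n\times\CC^n$ in which
\[
P=\{w=0\},\qquad f(z,w)=(z,\delta w).
\]
As $|\delta|=1$, every point of $P$ is then the centre of a Siegel domain.
\end{defn}

McMullen \cite{Mc} discovered K3 surface automorphisms that have both positive entropy and a Siegel domain. Iwasaki and Takada \cite{IT} found examples of all possible Picard ranks, and Iwasaki \cite{Iw} constructed rotation domains of rank one, that is, those on which the iterates accumulate on a one-dimensional group. Recently Cao \cite{Ca} obtained a projective K3 surface with an automorphism of positive entropy and nonempty Fatou set.

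Oguiso asked whether hyperk\"ahler manifolds of dimension $2n$ can carry automorphisms with $2n$-dimensional Siegel disks \cite[Question~4.5(5)]{Og3}. For $n\geq2$ one has to allow resonances, as our definition does. Indeed, the eigenvalues at a fixed point come in $n$ pairs with product $\delta(f)$, so they are never multiplicatively independent. Hilbert schemes of the above K3 surfaces give automorphisms with nonempty Fatou set in type $\Kn$. The analogous construction fails in type $\Kum_n$, where the automorphisms of positive entropy induced by a two-dimensional torus are ergodic. To our knowledge, no automorphism of positive entropy with nonempty Fatou set was known in any of the types $\Kum_n$, OG6 and OG10.

We answer the question, with resonances allowed, in every known deformation type. Recall that a \emph{Salem number} is an algebraic integer $\lambda>1$ of degree at least $4$ which is conjugate to $\lambda^{-1}$ and whose other conjugates have modulus one.

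\begin{table}[ht]
\caption{Data for Theorems \ref{thm:exist} and \ref{thm:crit}}\label{tab}
\centering
\renewcommand\arraystretch{1.3}
\begin{tabular}{cccc}
type & $b_2$ & rank of $N$ & condition on $\lambda$\\
\hline
K3 & 22 & 4 & $d\leq 14$\\
$\Kn$ & 23 & 5 & $d\leq 14$\\
$\Kum_n$ & 7 & 1 & $d=4$, or $d=6$ and $-S(1)S(-1)$ is a square\\
OG6 & 8 & 1 & $d\leq 6$\\
OG10 & 24 & 8 & $d\leq 12$\\
\hline
\end{tabular}
\end{table}

\begin{theo}\label{thm:exist}
Fix one of the known deformation types. Let $\lambda$ be a Salem number whose degree $d$ and minimal polynomial $S$ satisfy the condition in Table~\ref{tab}. Then there are a non-projective manifold $X$ of this type and an automorphism $f$ of $X$ such that $\lambda(f)$ is a positive power of $\lambda$ and $f$ rotates about a submanifold $P\cong\PP^n$. In particular, $f$ has positive entropy and a Siegel domain.
\end{theo}

These examples come from a criterion that involves only the N\'eron--Severi lattice.

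\begin{theo}\label{thm:crit}
In each known deformation type there are a manifold $X_0$ and a negative definite sublattice $N\subset\NS(X_0)$, of the rank given in Table~\ref{tab}, with the following property. Let $X$ be non-projective, and suppose that $\NS(X)$ contains a parallel transport of $N$. Let $f\in\Bir(X)$ satisfy $\lambda(f)>1$. Then:
\begin{enumerate}
\item some iterate of $f$ is bimeromorphically conjugate to an automorphism of a hyperk\"ahler manifold which rotates about a $\PP^n$;
\item if $f$ is an automorphism, then its Fatou set is nonempty, it has no dense orbit, and it is not ergodic for the volume form $(\sigma\wedge\bar\sigma)^n$.
\end{enumerate}
\end{theo}

\begin{coro}\label{cor:og6}
Let $X$ be a non-projective manifold of {\rm OG6}-type such that $\NS(X)$ contains a class of square $-2$ and of divisibility $1$ in $H^2(X,\ZZ)$. Then every automorphism of $X$ of positive entropy has nonempty Fatou set.
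\end{coro}

\begin{coro}\label{cor:dense}
In the Kuranishi space of any hyperk\"ahler manifold of known type, the manifolds having an automorphism of positive entropy with nonempty Fatou set form a dense subset.
\end{coro}

For K3 surfaces the rotations we find are of the kind studied in \cite{Iw}, and we include this case only for completeness. Rotations about a fixed curve also occur on rational surfaces \cite{BK}. All our rotations have rank one, and we do not decide which higher ranks occur.

As in \cite{Mc}, linearization rests on a Diophantine estimate for algebraic eigenvalues. The difficulty is to find a fixed point whose eigenvalues can be computed. McMullen does this with the Lefschetz formula, which requires very few fixed points. We use instead a Lagrangian $\PP^n$ carrying enough extra structure to have only finitely many symmetries. The structure is a finite Heisenberg action in types $\Kum_n$ and OG6, and a projective frame cut out by exceptional divisors in type OG10. It survives on non-projective deformations, where it forces an iterate of $f$ to fix the $\PP^n$ pointwise.

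Section~\ref{s:basic} collects basic facts. Section~\ref{s:local} treats linearization and the deformation of these configurations, which are constructed in Sections~\ref{s:beauville} and~\ref{s:ogrady}. Section~\ref{s:period} states what we need about periods and monodromy. The main results are proved in Section~\ref{s:proofs}, through a criterion (Theorem~\ref{thm:general}) which holds in an arbitrary deformation type.

\section{Notation and preliminary facts}\label{s:basic}

\subsection{Divisors and automorphisms}

Let $X$ be a hyperk\"ahler manifold. The form $q$ has signature $(3,b_2-3)$, and signature $(1,b_2-3)$ on $H^{1,1}(X,\RR)$. It is even for the known types. Writing $U$ for the hyperbolic plane, the lattice $H^2(X,\ZZ)$ is $U^{3}\oplus\langle-2(n+1)\rangle$ in type $\Kum_n$ and $U^3\oplus\langle-2\rangle^2$ in type OG6. We use the following standard facts.

\begin{enumerate}[(F1)]
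\item $X$ is projective if and only if $\NS(X)$ contains a class of positive square \cite[Theorem~3.11]{Hu}.
\item Distinct prime divisors $D,D'$ satisfy $q(D,D')\geq0$, and $q(D,e)\geq 0$ for every nef class $e$ \cite[Section~4]{Bo2}.
\item The kernel of $\Aut(X)\to O(H^2(X,\ZZ))$ is finite, and a bimeromorphic self-map preserving the K\"ahler cone is an automorphism \cite[Proposition~9.1]{Hu}.
\end{enumerate}
A prime divisor $D$ is \emph{exceptional} if $q(D)<0$.

\subsection{Maps of non-projective manifolds}

The following is essentially due to McMullen \cite{Mc} and Oguiso \cite{Og1}. We give the argument because we need its last assertion.

\begin{lemma}\label{lem:salem}
Let $X$ be non-projective and let $f\in\Bir(X)$ satisfy $\lambda=\lambda(f)>1$. Then $\NS(X)$ is negative definite, and $\delta=\delta(f)$ is a conjugate of $\lambda$ of modulus one. In particular, $\delta$ is not a root of unity. The real plane $\Pi$ spanned by $\operatorname{Re}\sigma$ and $\operatorname{Im}\sigma$ contains no nonzero rational class.
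\end{lemma}

\begin{proof}
We have $|\delta|=1$ because $q(\sigma,\bar\sigma)>0$. The map $f^*$ preserves the positive cone of the Lorentzian space $H^{1,1}(X,\RR)$. Hence $\lambda$ is a simple eigenvalue of $f^*$, with an isotropic eigenvector $u\in H^{1,1}(X,\RR)$. By (F1), $\NS(X)$ is negative semidefinite. Its radical has rank at most one, and $f^*$ acts on it by $\pm1$. So $u\notin\NS(X)_\RR$.

Let $S$ be the minimal polynomial of $\lambda$, and let $V=\ker S(f^*)\subset H^2(X,\QQ)$. Then $V$ is an irreducible $\QQ[f^*]$-module, and $u\in V_\RR$. Thus $V\not\subset\NS(X)_\QQ$, and some $x\in V$ has $q(x,\sigma)\neq0$. The identity
\[
0=q(S(f^*)x,\sigma)=S(\bar\delta)\,q(x,\sigma)
\]
shows that $\delta$ and $\bar\delta$ are roots of $S$. In particular $\sigma\in V_\CC$, the number $\delta$ is not real, and $\deg S\geq3$.

The subspace $V\cap\NS(X)^\perp$ is invariant, and it is nonzero because its complexification contains $\sigma$. So it equals $V$, and $\NS(X)_\RR$ lies in $u^\perp\cap H^{1,1}(X,\RR)$. This space is negative semidefinite with radical $\RR u$, and therefore $\NS(X)$ is negative definite.

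Finally, if $x\in\Pi$ were rational and nonzero, then $x$ and $f^*x$ would form a rational basis of $\Pi$. Then $\delta$ would be quadratic, contrary to $\deg S\geq 3$.
\end{proof}

\subsection{Rigid configurations}

A submanifold $P\cong\PP^n$ of $X$ is Lagrangian, so its normal bundle is $\Omega^1_P$. Its \emph{line class} $\ell\in\NS(X)_\QQ$ is defined by requiring $q(\ell,x)$ to be the degree of $x$ on a line in $P$, for all $x\in H^2(X,\QQ)$.

\begin{defn}\label{def:rigid}
A \emph{rigid configuration} on a projective hyperk\"ahler manifold $X_0$ consists of
\begin{itemize}
\item a submanifold $P\cong\PP^n$, with line class $\ell$,
\item a finite group $G\subset\Aut(X_0)$ which preserves $P$ and acts trivially on $H^2(X_0,\ZZ)$,
\item exceptional prime divisors $D_1,\dots,D_k$, with $k\geq0$, none containing $P$,
\end{itemize}
subject to two conditions:
\begin{enumerate}[(R1)]
\item only finitely many automorphisms of $P$ commute with $G$ and preserve each of the divisors $D_i|_P$;
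\item the span of $\ell,[D_1],\dots,[D_k]$ in $H^2(X_0,\QQ)$ is negative definite, of dimension at most $b_2(X_0)-5$.
\end{enumerate}
The \emph{lattice} $N$ of the configuration is the intersection of this span with $H^2(X_0,\ZZ)$.
\end{defn}

\section{Local results}\label{s:local}

\subsection{Linearization along a fixed Lagrangian}

We use the following case of a theorem of R\"ussmann \cite{Ru}; see also \cite{Ra}.

\begin{theo}[R\"ussmann]\label{thm:russ}
Let $F$ be a germ of biholomorphism of $(\CC^m,0)$ whose differential is diagonalizable, with eigenvalues $\alpha_1,\dots,\alpha_m$. Suppose that there are $c,\nu>0$ such that each of the numbers $\alpha^Q-\alpha_j$, for $Q\in\ZZ_{\geq0}^m$ with $|Q|\geq2$, is either zero or of modulus at least $c|Q|^{-\nu}$. If $F$ is formally linearizable, then it is holomorphically linearizable.
\end{theo}

\begin{prop}\label{prop:linear}
Let $g$ be an automorphism of a hyperk\"ahler manifold $X$ which fixes a submanifold $P\cong\PP^n$ pointwise. If $\delta=\delta(g)$ is not a root of unity, then $g$ rotates about $P$.
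\end{prop}

\begin{proof}
For $p\in P$, $x\in T_pP$ and $y\in T_pX$, we have
\[
\sigma(x,dg(y))=\sigma(dg(x),dg(y))=\delta\,\sigma(x,y).
\]
So $g$ acts on the normal bundle of $P$ as the scalar $\delta$. Fix $p$, and let $I$ be the ideal of $P$ in the completed local ring of $X$ at $p$. Then $g^*$ acts on $I^j/I^{j+1}$ as the scalar $\delta^j$ for every $j\geq0$, and these scalars are distinct.

Every $a\in I^k$ is congruent modulo $I^{k+1}$ to a solution $\hat a$ of $g^*\hat a=\delta^k\hat a$. Indeed, if the error $b=g^*a-\delta^ka$ lies in $I^j$ with $j>k$, replacing $a$ by $a-b/(\delta^j-\delta^k)$ moves it into $I^{j+1}$, and this process converges. Apply this to local coordinates $(z,w)$ with $P=\{w=0\}$, taking $k=0$ for the $z_i$ and $k=1$ for the $w_i$. We obtain formal coordinates in which $g(\hat z,\hat w)=(\hat z,\delta\hat w)$.

The number $\delta$ is algebraic, being an eigenvalue of $g^*$. By Baker's theorem \cite[Theorem~3.1]{Ba}, there are $c,\nu>0$ with $|\delta^j-1|\geq cj^{-\nu}$ for all $j\geq1$. Each nonzero number $\alpha^Q-\alpha_i$ in Theorem~\ref{thm:russ} has modulus $|\delta^j-1|$ for some $1\leq j\leq|Q|$. Hence $g$ is holomorphically conjugate near $p$ to $(z,w)\mapsto(z,\delta w)$. The fixed locus $\{w=0\}$ contains the germ of $P$ and has the same dimension, so the two agree.
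\end{proof}

\subsection{Deformation of rigid configurations}

\begin{prop}\label{prop:deform}
Let $(P,G,D_1,\dots,D_k)$ be a rigid configuration on $X_0$, with lattice $N$. Let $B$ be the locus in the Kuranishi space of $X_0$ where $N$ remains of type $(1,1)$. After shrinking $B$, every fibre $X_t$ with $t\in B$ carries
\begin{itemize}
\item a submanifold $P_t\cong\PP^n$,
\item an action of $G$ which preserves $P_t$ and is trivial on $H^2(X_t,\ZZ)$,
\item effective divisors $D_{1,t},\dots,D_{k,t}$ not containing $P_t$,
\end{itemize}
and these satisfy {\rm (R1)}.
\end{prop}

\begin{proof}
The deformation of $P$ is a case of Voisin's theorem \cite{Vo}, and can be seen as follows. We have $h^0(\Omega^1_P)=0$ and $h^1(\Omega_P^1)=1$. So the germ at $P$ of the relative Douady space embeds in the Kuranishi space, with codimension at most one. Its members are projective spaces, on which $\sigma_t$ vanishes. Its image thus lies in the smooth hypersurface $q(\sigma_t,\ell)=0$, and must be all of it. This hypersurface contains $B$. We obtain a smooth family $P_t$ over $B$, and $P_t$ is the only small deformation of $P$ in $X_t$.

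By the local Torelli theorem, $G$ acts trivially on the Kuranishi space. It therefore acts on the fibres of the universal family, trivially on their second cohomology. By uniqueness it preserves $P_t$.

The line bundle $\cO(D_i)$ extends to the family over $B$. By a theorem of Markman \cite[Lemma~5.1]{Ma2}, the class of an exceptional prime divisor on a projective hyperk\"ahler manifold stays effective on all small deformations on which it stays of type $(1,1)$. Since $h^0(\cO(D_i))=1$, semicontinuity gives $h^0=1$ on all nearby fibres. By Grauert's theorem the section defining $D_i$ extends, and it defines divisors $D_{i,t}$. These do not contain $P_t$ for small $t$.

Trivialize the family $P_t$. Each $\gamma\in G$ then acts by an element $\gamma_t\in\mathrm{PGL}_{n+1}(\CC)$, and $D_{i,t}|_{P_t}$ is defined by a nonzero form $F_{i,t}$. Both vary holomorphically with $t$. The group in (R1) is algebraic, with Lie algebra
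\[
\{\xi\in\mathfrak{sl}_{n+1}\mid \operatorname{Ad}(\gamma_t)\xi=\xi\text{ for all }\gamma,\ \ (\xi F_{i,t})\wedge F_{i,t}=0\text{ for all }i\}.
\]
This is the kernel of a linear map depending continuously on $t$. It vanishes at $t=0$, hence for all small $t$.
\end{proof}

\section{Rigid configurations for types $\Kum_n$ and $\Kn$}\label{s:beauville}

We recall from \cite{Mu} that the theta group of an ample line bundle $L$ on an abelian variety acts irreducibly on $H^0(L)$. By Schur's lemma, no nonzero element of $\mathfrak{sl}(H^0(L))$ commutes with it. This gives:

\begin{lemma}\label{lem:heis}
The group of translations preserving $L$ has finite centralizer in the automorphism group of $|L|$.
\end{lemma}

\begin{prop}\label{prop:kum}
For every $n\geq2$ there is a manifold of $\Kum_n$-type with a rigid configuration such that $k=0$ and $q(\ell)=-(n+1)/2$.
\end{prop}

\begin{proof}
Let $\Sigma=E\times E'$ be a product of elliptic curves, and identify $E$ with $E\times\{0\}$. Let $X_0\subset\Sigma^{[n+1]}$ be the generalized Kummer variety. The subschemes of $E$ of length $n+1$ and sum zero form a submanifold $P=|\cO_E((n+1)\cdot0)|\cong\PP^n$ of $X_0$. The group $G=E[n+1]$ acts on $X_0$ by translations and preserves $P$. It acts trivially on $H^2(X_0,\QQ)$, because this is a quotient of $H^2(\Sigma^{[n+1]},\QQ)$ \cite{Be}. Lemma~\ref{lem:heis} gives (R1).

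Write $H^2(X_0,\ZZ)=H^2(\Sigma,\ZZ)\oplus\ZZ\varepsilon$, where $-\varepsilon$ is the first Chern class of the tautological bundle $\cO_\Sigma^{[n+1]}$, so that $q(\varepsilon)=-2(n+1)$. A general line in $P$ corresponds to a cover $p\colon E\to\PP^1$ of degree $n+1$. On this line, a class $x\in H^2(\Sigma,\ZZ)$ has degree $x\cdot E$, and $\varepsilon$ has degree $-\deg p_*\cO_E=n+1$. Therefore $\ell=[E]-\varepsilon/2$ and $q(\ell)=-(n+1)/2$. This proves (R2).
\end{proof}

\begin{prop}\label{prop:k3}
There is a K3 surface with a rigid configuration whose lattice has rank $4$. For every $n\geq2$, there is a manifold of $\Kn$-type with one whose lattice has rank $5$.
\end{prop}

\begin{proof}
Let $\Sigma$ be a projective elliptic K3 surface with a fibre of type $I_0^*$. It contains smooth rational curves $C_0,\dots,C_3$ forming a diagram $D_4$ with central curve $C_0$. We take $G$ trivial. On $\Sigma$ itself, $P=C_0$ and $D_i=C_i$ for $i=1,2,3$ form a rigid configuration.

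For $n\geq2$, let $X_0=\Sigma^{[n]}$ and $P=C_0^{[n]}\cong\PP^n$. For $i=1,2,3$, let $D_i$ be the prime divisor of subschemes meeting $C_i$. Its class is $[C_i]\in H^2(\Sigma,\ZZ)\subset H^2(X_0,\ZZ)$. Let $D_4$ be the divisor of nonreduced subschemes. It has negative square and spans the orthogonal complement of $H^2(\Sigma,\QQ)$. As in the previous proof, $\ell-[C_0]$ is orthogonal to $H^2(\Sigma,\QQ)$. So $N_\QQ$ is spanned by $[C_0],\dots,[C_3],[D_4]$, and (R2) holds.

For $x\in C_0$, let $L_x\subset P$ be the hyperplane of divisors containing $x$. The $L_x$ form a rational normal curve in the dual space, and this curve is the dual variety of the discriminant hypersurface $D_4\cap P$. The hyperplanes $D_i\cap P$ with $i\leq 3$ are three distinct points on it. An automorphism as in (R1) thus preserves the curve and fixes three of its points. It then fixes the curve pointwise, and is the identity.
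\end{proof}

\section{Rigid configurations for types OG6 and OG10}\label{s:ogrady}

\subsection{Moduli of one-dimensional sheaves}

Let $\Sigma$ be a projective K3 or abelian surface, and let $H$ be an effective nef divisor with $H^2=2$. The Mukai pairing is $\langle(r,c,a),(r',c',a')\rangle=cc'-ra'-r'a$. Put
\[
v_0=(0,H,-2),\qquad v=2v_0,\qquad s=v(\cO_\Sigma).
\]
Then $v_0^2=2$, and $v$ is the Mukai vector of $\cO_C$ for $C\in|2H|$.

Let $A$ be a primitive $v$-generic polarization. Let $M$ be the moduli space of $A$-semistable sheaves with vector $v$, and $M^s$ its stable locus. Put $M'=M$ if $\Sigma$ is a K3 surface. If $\Sigma$ is abelian, let $M'$ be a fibre of the Albanese map $M\to\Sigma\times\widehat\Sigma$. We use the following results of O'Grady, Lehn--Sorger and Perego--Rapagnetta \cite[Theorems~1.4, 1.6 and 1.7]{PR}.
\begin{itemize}
\item The blow-up $X_0$ of $M'$ along its reduced singular locus $M'\setminus M^s$ is a projective hyperk\"ahler manifold. It is of type OG10 if $\Sigma$ is a K3 surface, and of type OG6 if $\Sigma$ is abelian.
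\item The Mukai homomorphism $\theta\colon v^\perp\to H^2(X_0,\ZZ)$ is an isometry onto the pullback of $H^2(M',\ZZ)$.
\end{itemize}
Over $\QQ$, this pullback is the orthogonal complement of the exceptional divisor $\Xi$.

The proper nonzero pure quotients of $\cO_C$ are the sheaves $\cO_D$ for divisors $0<D<C$, and $\chi(\cO_D)=-D^2/2$. So $\cO_C$ is $A$-stable if and only if
\begin{equation}\label{eq:stable}
D^2\,(A\cdot H)<4\,(A\cdot D)\qquad\text{for all }0<D<C.
\end{equation}
Suppose that this holds for all $C\in|2H|$. Then $C\mapsto\cO_C$ embeds $|2H|$ in $M^s$, since the Fitting support recovers $C$. The image $P$ is a projective space of dimension $5$ in the K3 case and $3$ in the abelian case. In the latter case it lies in a fibre of the Albanese map, which we take as $M'$. We regard $P$ as a submanifold of $X_0$ disjoint from $\Xi$.

\begin{lemma}\label{lem:line}
The line class of $P$ is $\ell=\pm\theta(s-v_0)$. It is integral of divisibility $1$. Its square is $-4$ in the K3 case and $-2$ in the abelian case.
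\end{lemma}

\begin{proof}
Over a line in $P$, the family of sheaves $\cO_C$ is the cokernel of an injective map $\cO_\Sigma(-2H)\boxtimes\cO_{\PP^1}(-1)\to\cO_{\Sigma\times\PP^1}$. For $x\in v^\perp$, the degree of $\theta(x)$ on this line is therefore, up to a sign independent of $x$,
\[
\langle v(\cO_\Sigma(-2H)),x\rangle=\langle s-v,x\rangle=\langle s-v_0,x\rangle.
\]
Since $\langle s,v_0\rangle=2=v_0^2$, the vector $s-v_0$ lies in $v^\perp$. Moreover $q(\ell,\Xi)=0$, and the formula for $\ell$ follows. Its square is $s^2-2$, where $s^2=-2$ in the K3 case and $s^2=0$ in the abelian case. Finally, $(0,0,1)\in v^\perp$ pairs with $s-v_0$ to $-1$.
\end{proof}

\subsection{Type OG6}

\begin{prop}\label{prop:og6}
There is a manifold of {\rm OG6}-type with a rigid configuration whose lattice is generated by a class of square $-2$ and divisibility $1$.
\end{prop}

\begin{proof}
Let $(\Sigma,H)$ be a principally polarized abelian surface with $\NS(\Sigma)=\ZZ H$. Then $A=H$ is $v$-generic. A divisor $0<D<C$ has class $H$, so \eqref{eq:stable} reads $4<8$. We obtain $P\cong\PP^3$ in $X_0$.

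The surface $\Sigma$ acts on $M$ by translations. By the rigidity lemma, this action permutes the fibres of the Albanese map. The group $G=\Sigma[2]$ of translations preserving $\cO_\Sigma(2H)$ preserves $P$. It therefore preserves $M'$ and acts on $X_0$. It fixes $[\Xi]$, and it fixes $\theta(v^\perp)$ pointwise because translations act trivially on $H^*(\Sigma,\ZZ)$. So $G$ acts trivially on $H^2(X_0,\ZZ)$. With $k=0$, conditions (R1) and (R2) follow from Lemmas~\ref{lem:heis} and~\ref{lem:line}.
\end{proof}

\subsection{Type OG10}

In this type we take $G$ trivial and use divisors.

\begin{prop}\label{prop:og10}
There is a manifold of {\rm OG10}-type with a rigid configuration whose lattice has rank $8$.
\end{prop}

\begin{proof}
Blow up seven general points $p_1,\dots,p_7$ of $\PP^2$. Let $\Sigma$ be the double cover of this del Pezzo surface branched along a general member of $|-2K|$. It is a K3 surface. Let $H$ be the pullback of a line, and let $E_i$ be the smooth rational curve over $p_i$. The system $|2H|$ consists of the pullbacks of conics. Its members containing $E_i$ form a hyperplane $L_i$. No six of the $p_i$ lie on a conic, so any six of the $L_i$ are independent. Consequently, the only automorphism of $|2H|\cong\PP^5$ that preserves each $L_i$ is the identity.

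\smallskip
\emph{Step 1: the polarization.} Only finitely many classes of divisors $D$ occur in \eqref{eq:stable}, and $0\leq H\cdot D\leq4$. If $H\cdot D=0$, then $D^2<0$ and \eqref{eq:stable} holds for every ample $A$. If $1\leq H\cdot D\leq3$, the Hodge index theorem gives
\[
2D^2\leq(H\cdot D)^2<4(H\cdot D).
\]
If $H\cdot D=4$, then $C-D$ is nonzero, effective and orthogonal to $H$, so $D^2=8+(C-D)^2<8$. In the last two cases \eqref{eq:stable} holds with $H$ in place of $A$.

Thus \eqref{eq:stable} holds for every ample $A$ whose ray is close enough to that of $H$. There are finitely many $v$-walls \cite[Section~2.1]{PR}, so we can choose such an $A$ to be primitive and $v$-generic. We may also assume that $A\cdot E_i<A\cdot H$ for all $i$. We obtain $P\cong\PP^5$ in $X_0$.

\smallskip
\emph{Step 2: the divisors.} The Fitting support defines a morphism $\pi\colon X_0\to|2H|$, of which $P$ is a section. So $\pi$ is a submersion along $P$, and the divisor $\pi^*L_i$ is smooth along its connected intersection with $P$. Hence exactly one of its components meets $P$. Call it $D_i$. Then $D_i|_P=L_i$, which gives (R1) and $q(\ell,D_i)=1$.

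\smallskip
\emph{Step 3: the divisor $\pi^*L_i$ has another component.} Write $E=E_i$, and consider
\[
Z=\{F\in M^s\mid\Hom(F,\cO_E(-1))\neq0\}\subset\pi^{-1}(L_i).
\]
For $F\in M^s$ we have $\Hom(\cO_E(-1),F)=0$ by stability, since $\chi(\cO_E(-1))=0>\chi(F)$. Moreover $\chi(\cO_E(-1),F)=-2H\cdot E=0$. Locally on $M^s$, the complexes $R\!\Hom(\cO_E(-1),F)$ are therefore computed by a map between two vector bundles of equal rank, placed in degrees $1$ and $2$. By Serre duality, $Z$ is the zero set of its determinant. So $Z$ is closed in $M^s$, and is either empty or of pure codimension one. It does not meet $P$, because $H^0(\cO_E(-1))=0$.

A general member of $L_i$ has the form $C=C'+E$, where $C'$ is smooth, irreducible and meets $E$ transversally in two points. Let $F$ be a line bundle on $C$ of degree $1$ on $C'$ and $-1$ on $E$. Its Mukai vector is $v$. It has two proper nonzero saturated subsheaves: one supported on $C'$ with $\chi=-4$, and one supported on $E$ with $\chi=-2$. By the choice of $A$,
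\[
\frac{-4}{A\cdot C'}<\frac{-4}{A\cdot C}\qquad\text{and}\qquad\frac{-2}{A\cdot E}<\frac{-4}{A\cdot C}.
\]
So $F$ is stable, and it belongs to $Z$. The closure of $Z$ in $X_0$ thus contains a component of $\pi^*L_i$ disjoint from $P$.

\smallskip
\emph{Step 4: the lattice.} The class $e=c_1(\pi^*\cO(1))$ is nef and has $e^{10}=0$, so $q(e)=0$. By (F2), every component of $\pi^*L_i$ is orthogonal to $e$. For $i\neq j$, the divisor $D_i$ is not a component of $\pi^*L_j$. So $q(D_i,\pi^*L_j)=0$ is a sum of nonnegative terms, and $q(D_i,D_j)=0$.

By the Hodge index theorem, $q(D_i)\leq0$, with equality only if $[D_i]$ is proportional to $e$. Both classes have degree one on a line in $P$, so in that case they would be equal. The effective divisor $\pi^*L_i-D_i$ would then have class zero, which Step~3 excludes. So $D_i$ is exceptional, and $q(D_i)\leq-2$ because the lattice is even.

The class $\ell'=\ell-\sum_i[D_i]/q(D_i)$ is orthogonal to every $D_i$. By Lemma~\ref{lem:line},
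\[
q(\ell')=-4+\sum_{i=1}^7\frac1{|q(D_i)|}\leq-4+\frac72<0.
\]
Hence $\ell,[D_1],\dots,[D_7]$ span a negative definite space of dimension $8$. This proves (R2).
\end{proof}

\section{Periods, monodromy and the Torelli theorem}\label{s:period}

For a lattice $T$ of signature $(3,m)$, put
\[
\Omega(T)=\{\CC\omega\in\PP(T_\CC)\mid q(\omega)=0,\ q(\omega,\bar\omega)>0\}.
\]
Fix a hyperk\"ahler manifold $X_0$ and put $\Lambda=H^2(X_0,\ZZ)$. Consider the moduli space of marked pairs $(X,\eta\colon H^2(X,\ZZ)\to\Lambda)$, and let $\cM^\circ$ be the connected component of $(X_0,\id)$. A pair lies in $\cM^\circ$ exactly when $\eta^{-1}$ is a parallel transport operator. The \emph{monodromy group} $\Mon\subset O(\Lambda)$ is the stabilizer of $\cM^\circ$.

\begin{theo}[{\cite{Be}, \cite[Theorem~8.1]{Hu}, \cite{Ve1}; see \cite{Ma1}}]\label{thm:torelli}
The period map $\cM^\circ\to\Omega(\Lambda)$ is a surjective local isomorphism. Two pairs in $\cM^\circ$ with the same period have bimeromorphic underlying manifolds. The group $\Mon$ has finite index in $O(\Lambda)$.
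\end{theo}

Part (2) of the next statement is the form of the Torelli theorem used in \cite[Theorem~7.1]{BMS}.

\begin{prop}\label{prop:realize}
Let $(X,\eta)\in\cM^\circ$.
\begin{enumerate}
\item A map $f\in\Bir(X)$ acting trivially on $\NS(X)$ is an automorphism.
\item A Hodge isometry in $\eta^{-1}\Mon\eta$ acting trivially on $\NS(X)$ is induced by an automorphism.
\end{enumerate}
\end{prop}

\begin{proof}
The K\"ahler cone consists of the classes in the positive cone that have positive degree on all rational curves \cite{Bo1}. The classes of these curves are dual under $q$ to elements of $\NS(X)_\QQ$. In both cases the isometry therefore preserves the K\"ahler cone. Now (1) follows from (F3). For (2), a monodromy Hodge isometry sending a K\"ahler class to a K\"ahler class comes from an automorphism \cite[Theorem~1.3]{Ma1}.
\end{proof}

We also need the following consequence of Ratner's theorem. It has been used in \cite{AV,BL} to spread geometric information from a local family to a whole Hodge locus, and we use it for the same purpose.

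\begin{theo}[{\cite[Theorem~2.5]{Ve2}}]\label{thm:ratner}
Let $T$ be a lattice of signature $(3,m)$ with $m\geq2$, and let $\Gamma\subset O(T)$ have finite index. Let $\CC\omega\in\Omega(T)$, and suppose that the real plane spanned by $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$ contains no nonzero rational vector. Then the $\Gamma$-orbit of $\CC\omega$ is dense in $\Omega(T)$.
\end{theo}

\section{Automorphisms with Siegel domains}\label{s:proofs}

\subsection{The criterion}

\begin{theo}\label{thm:general}
Let $X_0$ be a projective hyperk\"ahler manifold, of any deformation type, with a rigid configuration whose lattice is $N$. Let $(X,\eta)\in\cM^\circ$ be non-projective with $N\subset\eta(\NS(X))$, and let $f\in\Bir(X)$ satisfy $\lambda(f)>1$. Then conclusions {\rm (1)} and {\rm (2)} of Theorem~\ref{thm:crit} hold.
\end{theo}

\begin{proof}
\emph{Step 1: a model carrying the configuration.} By (R2), the lattice $T=N^\perp\subset\Lambda$ has signature $(3,m)$ with $m\geq2$. The period of $(X,\eta)$ lies in $\Omega(T)$, and the base $B$ of Proposition~\ref{prop:deform} is identified with an open subset of $\Omega(T)$.

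Choose an integer $c\geq1$ with $c\Lambda\subset N\oplus T$. An isometry of $T$ congruent to the identity modulo $c$ extends to $\Lambda$ by the identity on $N$. Hence the elements of $\Mon$ fixing $N$ pointwise restrict to a subgroup of finite index in $O(T)$. By Lemma~\ref{lem:salem} and Theorem~\ref{thm:ratner}, one such element $\gamma$ moves the period of $(X,\eta)$ to a point $t\in B$. The pair $(X,\gamma\eta)$ lies in $\cM^\circ$. So Theorem~\ref{thm:torelli} gives a bimeromorphic map $\phi\colon X\dashrightarrow Y=X_t$.

Put $g=\phi f\phi^{-1}$. By Lemma~\ref{lem:salem}, the lattice $\NS(Y)\cong\NS(X)$ is negative definite and $\delta(g)$ is not a root of unity. We shall replace $g$ by an iterate several times, which preserves the latter property.

\smallskip
\emph{Step 2: the divisors and the group.} As $O(\NS(Y))$ is finite, we may assume that $g$ acts trivially on $\NS(Y)$. By Proposition~\ref{prop:realize}, it is then an automorphism. For a prime divisor $D\subset Y$ we have $q(D,g(D))=q(D)<0$, so $g(D)=D$ by (F2). In particular, $g$ preserves each $D_{i,t}$. The group $G$ acts on $Y$ through the finite normal subgroup of $\Aut(Y)$ given by (F3). So we may also assume that $g$ commutes with $G$.

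\smallskip
\emph{Step 3: the projective space.} Let $\kappa$ be a K\"ahler class on $Y$, and let $\ell\in\NS(Y)_\QQ$ be the line class of $P_t$. Each $g^j(P_t)$ is a projective space with the same line class, so
\[
\int_{g^j(P_t)}\kappa^n=q(\ell,\kappa)^n
\]
is independent of $j$. The effective $n$-cycles of a given volume on a compact K\"ahler manifold form a compact analytic space \cite{Li}. A cycle close to a submanifold is again a submanifold, and the normal bundle of $g^j(P_t)$ has no nonzero section. So each $g^j(P_t)$ is an isolated point of this space. A compact analytic space has finitely many isolated points, so we may assume that $g(P_t)=P_t$.

The restriction $g|_{P_t}$ now commutes with $G$ and preserves each $D_{i,t}|_{P_t}$. By (R1) it has finite order, and we may assume that it is the identity. By Proposition~\ref{prop:linear}, $g$ rotates about $P_t$. This proves (1).

\smallskip
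\emph{Step 4: the dynamics on $X$.} Suppose that $f$ is an automorphism, and write $g=\phi f^r\phi^{-1}$. Let $Y^\circ\subset Y$ be the dense open set on which $\phi^{-1}$ is a local isomorphism. It is $g$-invariant, and $\phi^{-1}$ embeds it in $X$.

Let $W$ be a ball on which $g(z,w)=(z,\delta w)$. The set $W\setminus Y^\circ$ is closed in $W$ and $g$-invariant. It is therefore invariant under all the rotations $(z,w)\mapsto(z,\zeta w)$ with $|\zeta|=1$. Hence the circle through any point of $W\cap Y^\circ$ has rotation-invariant open neighbourhoods $W'$ that are relatively compact in $W\cap Y^\circ$ and have arbitrarily small volume.

The iterates of $f^r$, and so those of $f$, form a normal family on $\phi^{-1}(W')$. An orbit of $f$ meets this set inside at most $r$ circles, so it is not dense. Finally, the union of the sets $f^j(\phi^{-1}(W'))$ for $0\leq j<r$ is invariant and has arbitrarily small positive volume. This proves (2).
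\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Apply Theorem~\ref{thm:general} to the configurations of Propositions~\ref{prop:kum}, \ref{prop:k3}, \ref{prop:og6} and~\ref{prop:og10}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:og6}]
In type OG6, the group $\Mon$ is the full group $O^+(\Lambda)$ of orientation-preserving isometries \cite[Theorem~1.4]{MR}. By Eichler's criterion \cite[Proposition~3.3]{GHS}, it acts transitively on the classes of square $-2$ and divisibility $1$. So every such class generates a parallel transport of the lattice in Proposition~\ref{prop:og6}.
\end{proof}

\subsection{Realization of Salem numbers}

Let $X_0$ and $N$ be given by one of Propositions~\ref{prop:kum}, \ref{prop:k3}, \ref{prop:og6} and~\ref{prop:og10}, and let $T=N^\perp\subset\Lambda$. We construct isometries from twisted trace forms, as in \cite{GM,Mc}. As in \cite{Br}, allowing powers lets us work over $\QQ$.

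\begin{lemma}\label{lem:embed}
Let $\lambda$, $S$ and $d$ be as in Theorem~\ref{thm:exist}. Then $T_\QQ$ contains a subspace $V$ of signature $(3,d-3)$ which has an isometry $\varphi$ with characteristic polynomial $S$. For some root $\delta$ of $S$ of modulus one, the real plane $\ker(\varphi+\varphi^{-1}-\delta-\bar\delta)$ is positive definite.
\end{lemma}

\begin{proof}
Let $K=\QQ(\lambda)$, $\tau=\lambda+\lambda^{-1}$ and $K_0=\QQ(\tau)$. Write $x\mapsto\bar x$ for the nontrivial automorphism of $K/K_0$. For $a\in K_0^\times$, let $V_a$ be the space $K$ with the form $\operatorname{Tr}_{K/\QQ}(ax\bar y)$, and let $\varphi$ be multiplication by $\lambda$. Over $\RR$, the space $V_a$ is an orthogonal sum of planes, one for each embedding of $K_0$. The plane for the given embedding is hyperbolic. Each of the others is definite, with the sign of $a$ under that embedding. We need an element $a$ which is positive under exactly one of these $d/2-1$ other embeddings, and for which $V_a$ embeds in $T_\QQ$.

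By weak approximation there is always an $a$ with these signs. A nondegenerate rational quadratic space embeds in another, of dimension larger by at least three, as soon as it does so over $\RR$ \cite[63:21 and 66:3]{OM}. The rank of $T$ is $18$ for K3 and $\Kn$, $16$ for OG10 and $7$ for OG6. This settles all cases except type $\Kum_n$, and type OG6 with $d=6$.

By Witt cancellation, $T_\QQ\cong U^3$ in type $\Kum_n$ and $T_\QQ\cong U^3\oplus\langle-2\rangle$ in type OG6. Let $R$ be the minimal polynomial of $\tau$, and take $a=c/R'(\tau)$ with $c\in\QQ^\times$. Euler's identities give $\operatorname{Tr}_{K_0/\QQ}(a\tau^j)=0$ for $0\leq j\leq d/2-2$.

If $d=4$, choose the sign of $c$ so that $a$ has the required sign. The vector $1$ is isotropic, so $V_a\cong U\oplus V'$ with $\dim V'=2$. As $V'\oplus V'(-1)\cong U^2$, the space $V_a$ embeds in $U^3$.

If $d=6$, then $R'$ has opposite signs at the two roots of $R$ in $(-2,2)$. So the sign condition holds for every $c$. The vectors $1$ and $\lambda$ span a totally isotropic plane, hence $V_a\cong U^2\oplus V'$ with $\dim V'=2$. In type OG6, choose $c$ so that $V'$ represents $-2$. Then $V'$ embeds in $\langle-2\rangle\oplus U$, as required. In type $\Kum_n$, we use the fact that $\det V_a=S(1)S(-1)$ modulo squares \cite[Corollary~5.2]{BF}. The hypothesis gives $\det V'=-1$ modulo squares, so $V_a\cong U^3$.
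\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Take $V$, $\varphi$ and $\delta$ from Lemma~\ref{lem:embed}, and extend $\varphi$ to $\Lambda_\QQ$ by the identity on $V^\perp$. It is annihilated by $(x-1)S(x)$, which is monic with constant term $-1$. So $\Lambda'=\sum_{j\in\ZZ}\varphi^j\Lambda$ is finitely generated, and $\varphi$ permutes its finitely many subgroups of index $[\Lambda':\Lambda]$. Thus a power of $\varphi$ preserves $\Lambda$. By Theorem~\ref{thm:torelli}, $\varphi^r\in\Mon$ for some $r\geq 1$.

Let $\omega\in V_\CC$ be an eigenvector of $\varphi$ for $\delta$. Then $q(\omega)=0$ because $\delta^2\neq1$, and $q(\omega,\bar\omega)>0$ by the choice of $\delta$. Let $(X,\eta)\in\cM^\circ$ have period $\CC\omega$. Since $V$ is irreducible, $\eta(\NS(X))=V^\perp\cap\Lambda$. This lattice contains $N$ and is negative definite, so $X$ is not projective.

By Proposition~\ref{prop:realize}, the isometry $\eta^{-1}\varphi^r\eta$ is induced by an automorphism of $X$, whose dynamical degree is $\lambda^r$. By Theorem~\ref{thm:general}, an iterate of it rotates about a $\PP^n$ on a hyperk\"ahler manifold bimeromorphic to $X$. That manifold is again non-projective and of the same deformation type.
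\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Let $(X,\eta)$ be the pair constructed in the previous proof, for a Salem number of degree $4$. By Lemma~\ref{lem:salem} and Theorem~\ref{thm:ratner}, the $\Mon$-orbit of its period is dense in $\Omega(\Lambda)$. Any manifold of the same type has a marking in $\cM^\circ$. So a dense subset of its Kuranishi space consists of marked manifolds $X'$ with period in this orbit. By Theorem~\ref{thm:torelli}, each such $X'$ is bimeromorphic to $X$, and $\NS(X')$ contains a parallel transport of $N$. By Proposition~\ref{prop:realize}, an iterate of the automorphism of $X$ induces an automorphism of $X'$, to which Theorem~\ref{thm:general} applies.
\end{proof}

\begin{example}
The polynomial $S(x)=x^6-x^5-x^4+x^3-x^2-x+1$ is the minimal polynomial of the Salem number $\lambda\approx1.556$, and $S(1)=-1$, $S(-1)=1$. So Theorem~\ref{thm:exist} applies to $\lambda$ in every known type. The manifolds constructed have Picard rank $b_2-6$. In type $\Kum_n$ this is $1$, for every $n\geq2$. No smaller value is possible for a non-projective manifold of this type with an automorphism of positive entropy: the proof of Lemma~\ref{lem:salem} shows that the transcendental lattice has rank equal to the degree of a Salem number, which is even, whereas $b_2=7$.
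\end{example}

\end{document}
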